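\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title{Generalized Dimers for GTPs:\\ Superpotentials and the Missing Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct quivers with explicit superpotentials for Generalized Toric Polygons (GTPs) whose white dots lie on one side, or on two parallel sides. The GTP need not be related to a toric diagram by mutations. Suppose that $n$ 5-branes end on a 7-brane, and that $m\geq 1$ of them do so after a Hanany-Witten transition. Franco and Rodr\'iguez-G\'omez proposed that the quiver arises by condensing $n-1$ strips of a brane tiling, conjectured that each strip has $n+1$ faces, and left the superpotential open. We prove that a strip has at least $n+m$ faces and that this bound is sharp. For $m=1$ this establishes their conjecture in a suitable toric phase, and we give the superpotential for every $n$. For $m>1$ the conjecture fails, and we exhibit a GTP in their class for which condensation leaves five gauge groups instead of seven. The remedy is a grid of $(n-1)(m-1)$ new gauge groups of doubled rank. We prove that the resulting theories have the expected number of nodes, satisfy the Calabi-Yau condition, reproduce the deformed threefold of the GTP, and are invariant under the Hanany-Witten transition.
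\end{abstract}

\section{Introduction}

Interacting $5d$ superconformal field theories can be engineered by M-theory on Calabi-Yau 3-fold singularities \cite{MS}, or by webs of 5-branes in Type IIB string theory \cite{AHK}. When the threefold is toric, both descriptions are encoded in one lattice polygon. A brane tiling for this polygon \cite{HK,FHKVW} then gives a quiver with superpotential. It describes D3-branes at the singularity, and also the BPS particles of the $5d$ theory on a circle \cite{CDZ}.

Generalized Toric Polygons (GTPs) \cite{BBT} describe webs in which several 5-branes share a 7-brane. Their geometry is by now well developed \cite{BCS,AFR,AAB,Tangram,BCL,ABBGS}, and so are several aspects of their integrable systems \cite{BGMS,KLLS}. Much less is known about their quivers. Bershtein, Gavrylenko, Marshakov and Semenyakin \cite{BGMS} conjectured a cluster structure in which a 7-brane with $n$ legs removes $n^2-1$ nodes. They announced results for reductions along one side and treated the rank one theories. A cluster structure, however, does not specify a superpotential.

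Franco and Rodr\'iguez-G\'omez \cite{FR} recently proposed a mechanism for GTPs that are related to toric diagrams by mutations. The $n$ legs correspond to $n$ parallel zig-zag paths, and the $n-1$ strips between them condense. They conjectured that each strip has $n+1$ faces. In four examples with $n=2$, they found that confining the strip returns the quiver before mutation, up to vector pairs. They asked whether the faces are always hexagons and whether longer mesons are needed for $n>2$. They singled out the superpotential as the main open problem.

In this paper we solve these problems for GTPs with white dots on one side or on two parallel sides. This class contains all the examples of \cite{FR}. It also contains theories with no toric description, such as the $E_7$ theory. We find that condensation gives the right nodes when the Hanany-Witten (HW) transition leaves a single 5-brane on the 7-brane. Otherwise it removes too many, and new nodes must be inserted. We give the superpotential in both cases.

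Our construction uses several known ideas. The reversal of zig-zag paths is due to Higashitani and Nakajima \cite{HN}, and was developed further in \cite{BGMS}. Deformations by zig-zag operators, and their role in mutations between toric diagrams, are due to \cite{Bianchi,CS}. The deformed threefolds come from \cite{Ilten,BCS}. The new nodes are modelled on the Grassmannian cluster categories of \cite{JKS}, and our proof relies on theorems about dimers on a disk \cite{BKM,Pressland}. For other uses of higher rank modules on related singularities, see \cite{CRW,HaNa}.

The plan is the following. Section \ref{sec:background} collects the facts that we use. Section \ref{sec:construction} describes the construction and states the main theorem. Section \ref{sec:strips} decides the conjecture on strips. Sections \ref{sec:local} and \ref{sec:global} prove the main theorem, first locally and then globally, and end with examples. Section \ref{sec:conclusions} lists what remains open.

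\section{Background}\label{sec:background}

\subsection{GTPs and Polytope Mutations}

A GTP is a convex lattice polygon $\Delta$ with some boundary points colored white. We call a maximal sequence of $n$ primitive edges separated by white dots a \emph{bunch}. It represents $n$ 5-branes on one 7-brane. Let $L$ be the \emph{width} of $\Delta$, that is, the largest lattice distance from the side containing the bunch to a point of $\Delta$. We set
\begin{equation}
m=L-n .
\end{equation}
We assume $m\geq1$ throughout. This holds whenever the bunch is the base of a $T_n$-cone, a triangle of height $n$ and area $n^2$, with apex in the interior of $\Delta$. Areas are measured in minimal triangles.

The HW transition replaces the $n$ outward normals $\eta$ of the bunch by $m$ normals $-\eta$. It also sends $\eta_i\to\eta_i+|\langle\eta,\eta_i\rangle|\,\eta$ for the normals on one side of $\eta$. Equivalently, the slice of $\Delta$ parallel to the bunch at distance $n+h$ changes its length by $h$.

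\subsection{Brane Tilings}

We compose paths from left to right. The \emph{Jacobian algebra} is the path algebra of a quiver modulo its F-terms. For a brane tiling we denote it by $J_0$, and we write $\omega$ for the central element given by the plaquettes. For a perfect matching $\pi$ and a path $P$, let $\pi(P)$ be the number of arrows of $P$ in $\pi$.

A tiling is \emph{consistent} if no zig-zag is homologically trivial, the two zig-zags through each edge have different classes, and the zig-zags around each vertex appear in the cyclic order of their classes. We use the following facts about consistent tilings \cite{Gulotta,Broomhead,Davison,IU,Bocklandt}.
\begin{itemize}
\item[(T1)] The zig-zag classes are the outward normals of $\Delta$. The number of faces is the area of $\Delta$.
\item[(T2)] Two paths with the same endpoints in the universal cover are equal in $J_0$ if and only if one perfect matching takes the same value on both.
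\item[(T3)] Every edge lies in a corner matching. For closed $P$, the number $\pi(P)$ is an affine function of the position of $\pi$ in $\Delta$, with linear part given by the class of $P$. The two corner matchings of a side contain, respectively, the even and the odd edges of each zig-zag of that side. They agree elsewhere.
\item[(T4)] A monomial of $J_0[\omega^{-1}]$ is a path if and only if all corner matchings are non-negative on it. The closed paths at any node form the coordinate ring of the toric threefold, which is the center of $J_0$.
\end{itemize}

\subsection{The Calabi-Yau Condition}

Consider a quiver with superpotential $W$, in which some nodes and some arrows between them may be \emph{frozen}. Frozen arrows impose no F-terms. The Ginzburg dg category $\G$ \cite{Ginzburg,Wu} has the nodes as objects. It is freely generated by the arrows $X$, a reversed arrow $X^*$ of degree $-1$ for each unfrozen arrow, and a loop $\tau_v$ of degree $-2$ at each unfrozen node, with
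\begin{equation}
dX^*=\partial_XW,\qquad d\tau_v=\sum_X[X,X^*]\Big|_v .
\end{equation}
Its $H^0$ is the Jacobian algebra $J$. We call the theory \emph{Calabi-Yau} if $\G$ has no other cohomology. When nothing is frozen, $J$ is then a 3-Calabi-Yau algebra \cite{Ginzburg,Keller}. Consistent tilings have this property \cite{Broomhead,Davison}. It is the form of consistency that makes sense beyond tilings.

To test it, associate to each node $v$ the complex
\begin{equation}\label{koszul}
\K_v:\qquad v\ \xrightarrow{\ X\ }\bigoplus_{\substack{X:v\to y\\ \text{unfrozen}}}y\ \xrightarrow{\ \partial^2W\ }\bigoplus_{X':y'\to v}y'\ \xrightarrow{\ X'\ }\ v .
\end{equation}
The middle map is the coefficient of $X'X$ in $W$. The first term is omitted if $v$ is frozen.

\begin{lemma}\label{lem:criterion}
Suppose $W$ is homogeneous of weight $1$ and all arrows have weights in $(0,1)$. Let $J\to\E$ be a weight-preserving functor to a category with the same objects, whose weights are bounded below. Then $\G\to\E$ is a quasi-isomorphism if and only if every complex $\E(w,\K_v)$ is exact, except for a one-dimensional cokernel spanned by the identity when $w=v$.
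\end{lemma}

\begin{proof}
This is standard. The simple $\G$-module at $v$ has a resolution with one free summand for $v$ and one for each generator ending at $v$. Its base change to $\E$ is $\K_v$. The condition therefore says that the cone of $\G\to\E$ has zero derived tensor product with every simple module. If the cone had cohomology, its part of lowest weight would survive in one of these products.
\end{proof}

\section{The General Construction}\label{sec:construction}

We start from a tiling for $\Delta$, regarded as a toric diagram. For each bunch we cut out a region, the band, and replace it by a patch.

\subsection{Bands}

A \emph{band} consists of $n$ parallel zig-zags of length $2L$ separated by rows of hexagons. Its quiver has nodes $[\ell,k]$, with $0\leq \ell\leq n$ and $k\in\Z_L$, and arrows
\begin{equation}
x:[\ell,k]\to[\ell+1,k],\quad y:[\ell+1,k]\to[\ell,k-1],\quad z:[\ell,k]\to[\ell,k+1].
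\end{equation}
We call the two boundary rows \emph{rings}, and write $A_k=[0,k]$ and $B_k=[n,k]$. Their arrows are $z_k:A_k\to A_{k+1}$ and $\bar z_k:B_k\to B_{k+1}$. We allow bivalent vertices, so that these can always be taken to be single arrows. On the torus, different rings may share nodes and arrows. The superpotential is
\begin{equation}
W=W_{\rm out}\pm W_{\rm band},\qquad W_{\rm band}=\tr(xzy-zxy).
\end{equation}
Either ring may be called $A$, and the choice fixes the sign. Here and below, a trace denotes the sum over closed paths of the given form inside the band or patch.

The rows $0<\ell<n$ are the strips that condense in \cite{FR}. We call the nodes outside all strips \emph{surviving}. Paths between surviving nodes span the \emph{condensed algebra} $J_0^\circ$. It is generated by the fields outside the strips and by the mesons
\begin{equation}\label{mesons}
\begin{aligned}
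u_k&=xy:A_{k+1}\to A_k, &\qquad a_k&=x^n:A_k\to B_k,\\
\bar u_k&=yx:B_{k+1}\to B_k, & b_k&=y^n:B_k\to A_{k+m}.
\end{aligned}
\end{equation}
They obey $ab=u^n$. The patch will deform this relation to
\begin{equation}\label{deformed}
ab=u^n-t\,z^m .
\end{equation}

\subsection{Patches}

We first define a superpotential $V$. If $m=1$ or $n=1$, there are no new nodes, and the mesons become elementary fields:
\begin{align}
m=1:\qquad V&=\tr\Big[\bar u\,ba-u\,ab+\tfrac1L\big(u^L-\bar u^L\big)\Big],\label{Vm1}\\
n=1:\qquad V&=\tr\Big[\bar z\,ba-z\,ab-\tfrac1L\big(z^L-\bar z^L\big)\Big].\label{Vn1}
\end{align}
Either formula may be used when $n=m=1$.

Now let $n,m\geq2$. Take the lattice points $(i,j)$ of the rectangle $[0,n]\times[0,m]$, and remove the corners $(0,m)$ and $(n,0)$. Whenever both ends are present, draw the arrows
\begin{equation}
\alpha_{ij}:(i,j)\to(i+1,j),\quad \beta_{ij}:(i,j)\to(i,j+1),\quad \gamma_{ij}:(i+1,j+1)\to(i,j).
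\end{equation}
The $(n-1)(m-1)$ interior points are new nodes $K_{ij}$. The boundary is identified with the rings:
\begin{equation}
\begin{aligned}
(0,j)&=A_j, & (i,0)&=A_{-i}, & (n,j)&=B_j, & (i,m)&=B_{-i},\\
\beta_{0j}&=z_j, & \alpha_{i0}&=u_{-i-1}, & \beta_{nj}&=\bar z_j, & \alpha_{im}&=\bar u_{-i-1}.
\end{aligned}
\end{equation}
This leaves out the nodes $A_m$ and $B_0$. We attach $A_m$ by the arrows $u_{m-1},z_m,a_m$ and a new arrow $q:K_{n-1,m-1}\to A_m$. We attach $B_0$ by $\bar u_0,\bar z_{-1},a_0$ and a new arrow $p:B_0\to K_{11}$. Then
\begin{equation}\label{V}
\begin{aligned}
V=\tr\Big[\,\alpha\beta\gamma-\beta\alpha\gamma
&+\big(u_{m-1}\,\alpha^{n-1}-z_m\,\beta^{m-1}-a_m\,\gamma\big)\,q\\
&+p\,\big(\alpha^{n-1}\,\bar u_0-\beta^{m-1}\,\bar z_{-1}-\gamma\,a_0\big)\Big].
\end{aligned}
\end{equation}

In all three cases, $V$ contains exactly one of $z_k,u_k$ and exactly one of $\bar z_k,\bar u_k$ for each $k$. The superpotential of the \emph{patch} is
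\begin{equation}\label{patch}
W_{\rm patch}=V\big(\lambda z,\lambda\bar z,\lambda^{-1}u,\lambda^{-1}\bar u\big)-\sum_{u_k\text{ in }V}z_ku_k+\sum_{\bar u_k\text{ in }V}\bar z_k\bar u_k ,\qquad t=\lambda^L\neq0 .
\end{equation}
The theory of the GTP is obtained by replacing each $W_{\rm band}$ by $W_{\rm patch}$. A bunch with $n=1$ carries no white dot, and may be either patched or left alone.

\subsection{Properties of the Theory}

Label the patched bunches by $c$. Let $\sigma_c=z^L\omega^{-n_c}$ be the central monomial of $J_0[\omega^{-1}]$ built from a ring of band $c$. For a path $P$ of the tiling between surviving nodes, let $d_c(P)$ be the net number of times it crosses band $c$ from $A$ to $B$.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a GTP whose white dots lie on one side or on two parallel sides, with all $n_c<L$. It has a consistent tiling in which these bunches are bands. For any such tiling and any couplings $t_c\neq0$, the patched theory has the following properties.
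\begin{itemize}
\item[(a)] It has ${\rm Area}(\Delta)-\sum_c(n_c^2-1)$ nodes. It is anomaly free with rank $N$ on the surviving nodes and rank $2N$ on the nodes $K_{ij}$.
\item[(b)] It is Calabi-Yau.
\item[(c)] Its algebra $J^\circ$ of paths between surviving nodes is isomorphic to the subalgebra of $J_0[\omega^{-1}]$ with basis
\begin{equation}\label{theta}
\theta_P=P\prod_c(1-t_c\sigma_c)^{\max(d_c(P),0)},
\end{equation}
where $P$ runs over the monomial basis of $J_0^\circ$. In particular, $J^\circ$ is a flat deformation of the condensed algebra.
\item[(d)] The GTP obtained by a HW transition on bunch $c$ has a consistent tiling that gives the same quiver and superpotential, after massive fields are integrated out and $t_c$ is replaced by $1/t_c$.
\end{itemize}
\end{theorem}

When $\Delta$ is tessellated by $T$-cones, one for each bunch, and minimal triangles, the number in (a) is the number of tiles. This is the count expected in \cite{BGMS,FR}.

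Part (c) determines the geometry, since the closed paths at a surviving node are spanned by the corresponding $\theta_P$. Suppose the white dots lie on one side, of length $\nu$, and set $Z=z^L$. Where $Z\neq0$, the toric threefold is $x_+x_-=\omega^\nu$, with $x_\pm$ crossing the bands once in opposite directions. By \eqref{theta}, this becomes
\begin{equation}\label{geometry}
x_+x_-=\omega^{\nu-\sum n_c}\prod_c\big(\omega^{n_c}-t_cZ\big).
\end{equation}
This is the type of deformation that T-branes associate to white dots \cite{BCS}. For one bunch, it is the family that interpolates between the two sides of a mutation \cite{Ilten,AFR}.

Part (a) is immediate. Each replacement removes $(n-1)L$ nodes and adds $(n-1)(m-1)$, a net loss of $n^2-1$. Counting the arrows listed above shows that the incoming and outgoing ranks agree at every node of the patch, as they do at every node of the band. The remaining statements are proved below.

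\section{Parallel Zig-Zag Paths: The Size of a Strip}\label{sec:strips}

\subsection{A Lower Bound}

\begin{proposition}\label{prop:bound}
In a consistent tiling without bivalent vertices, a strip between two consecutive parallel zig-zags has at least $L$ faces. If it has exactly $L$, they form a row of hexagons.
\end{proposition}

\begin{proof}
Let $\eta$ be one of the two zig-zags, of length $2\ell$. It passes through $\ell$ plaquettes on the side of the strip. Deleting the two arrows of $\eta$ from each of them leaves $\ell$ non-empty paths. These join into a closed path $\cO$ of class $-\eta$.

Each corner matching of the side meets these plaquettes in an arrow of $\eta$, so it vanishes on $\cO$. By (T3), $\cO$ crosses no zig-zag parallel to $\eta$, and so stays in the strip. Moreover, $\pi(\cO)$ is the lattice distance from $\pi$ to the side. A farthest corner gives $L\leq\ell$, because a matching meets each plaquette once.

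Suppose $\cO$ visited a face twice. It would split into two closed paths on which both corner matchings vanish. By (T3), each would define a positive integer multiple of the distance function. Their sum is the distance function itself, a contradiction. The strip therefore has at least $\ell\geq L$ faces.

If it has exactly $L$, then $\cO$ has $L$ arrows and visits all of them, and the $\ell=L$ plaquettes are triangles. The same holds for the path $\cO'$ along the other zig-zag. The two paths do not cross, and they visit the same nodes. Any plaquette between them would have only two corners, so it would be a bivalent vertex. Hence $\cO=\cO'$. Each face then meets two arrows of $\cO$ and two arrows of each zig-zag.
\end{proof}

\subsection{Tilings that Attain the Bound}

\begin{proposition}\label{prop:exist}
For any side of $\Delta$ with $L\geq 2$, there is a consistent tiling in which the zig-zags of that side form a band, and so do those of the opposite side if there is one.
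\end{proposition}

\begin{proof}
We use wiring diagrams, as in \cite{FM}. Take the chosen zig-zags to be horizontal. The other classes point up or down, and each of these two families has total vertical winding $L$.

Draw $L$ vertical wires on a cylinder. Each wire carries one upward and one downward zig-zag. A rung between neighboring wires has one white and one black end. One coloring exchanges the two upward zig-zags, and the other exchanges the two downward ones. Represent the upward classes by generic closed geodesics on the torus, and insert one rung for each of their crossings, in order of height. Above these, do the same for the downward classes.

Next insert one layer for each horizontal zig-zag, keeping parallel ones together. A layer is a cycle of $2L$ edges whose vertices are attached alternately to the wires above and below. Wherever two vertices of the same color are adjacent on a wire, insert a bivalent vertex.

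Each layer displaces the upward family by one wire relative to the downward family, with a sign given by its orientation. To reproduce its geodesics, each family needs a total displacement equal to its total horizontal winding, read from bottom to top. One twist in closing the cylinder achieves this for both families, because the horizontal component of $\sum_i\eta_i$ vanishes.

The zig-zags now have the required classes, and two of the same class never share an edge. A vertex on a layer sees a horizontal, an upward and a downward zig-zag. A vertex on a rung sees two zig-zags of one family, crossing as their slopes dictate, and one of the other family. In both cases their cyclic order is that of their classes. The tiling is therefore consistent, and consecutive parallel layers form a band.
\end{proof}

Dividing these bands into bunches proves the first claim of Theorem \ref{thm:main}. The two propositions also decide the conjecture of \cite[\S4.1]{FR}.

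\begin{corollary}
Let $n\geq2$. There is a toric phase in which the $n-1$ strips of a bunch have $n+1$ faces each if and only if $m=1$. In any such phase these faces are hexagons.
\end{corollary}

\subsection{A GTP for which Condensation Fails}\label{sec:counter}

The case $m>1$ occurs within the class considered in \cite{FR}. Consider the polygons
\begin{equation}
\begin{aligned}
\Delta_0&=\conv\{(-1,2),(-1,0),(1,-1),(2,-1)\},\\
\Delta_1&=\conv\{(-1,2),(-1,0),(1,-1),(1,2)\},\\
\Delta_2&=\conv\{(-1,2),(1,-3),(1,2)\}.
\end{aligned}
\end{equation}
The first is a reflexive toric diagram of area 7. Mutating its bottom edge gives $\Delta_1$, with a white dot at $(0,2)$. Mutating each of the two edges on the left side then gives $\Delta_2$, with the same white dot.

The cones from the origin divide $\Delta_2$ into one $T_2$-cone and six minimal triangles. Both counting rules of \cite[\S3.1]{FR} thus predict 7 gauge groups. However, $\Delta_2$ has area 10 and $L=5$. By Proposition \ref{prop:bound}, each of the two strips has 5 faces in any toric phase. Whichever strip condenses, 5 gauge groups remain. The two missing ones are the nodes $K_{11}$ and $K_{12}$ of the patch with $(n,m)=(2,3)$.

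\section{Patches from Matrix Factorizations}\label{sec:local}

In this section we compute the Ginzburg category of a single patch, with its rings frozen. We set $\lambda=1$. The general case follows by rescaling the fields, and gives \eqref{deformed}.

\subsection{The Local Category}

Let $S$ be the category with objects $k\in\Z_L$, generated by commuting arrows $z:k\to k+1$ and $u:k+1\to k$. Put $f=u^n-z^m$. Let $C$ be the category formed by two copies $A$ and $B$ of $S$, together with arrows $a:A_k\to B_k$ and $b:B_k\to A_{k+m}$ that commute with $z,u$ and satisfy $ab=ba=f$.

For $0<i<n$ and $0<j<m$, the matrices
\begin{equation}
\phi=\begin{pmatrix}u^{n-i}&z^j\\ z^{m-j}&u^i\end{pmatrix},\qquad
\psi=\begin{pmatrix}u^i&-z^j\\ -z^{m-j}&u^{n-i}\end{pmatrix}
\end{equation}
satisfy $\phi\psi=\psi\phi=f$. They define a $C$-module $K_{ij}$, free over $S$ on generators $e_1,e_2,g_1,g_2$ located at $A_{-i},A_j,B_0,B_{n-i+j}$, with $be=\phi g$ and $ag=\psi e$. Let $\E$ be the full subcategory of $C$-modules consisting of the $K_{ij}$ and the representable modules $A_k,B_k$.

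The maps $A\to K_{ij}$ are free over $S$ on the $e_r$, and the maps $B\to K_{ij}$ are free on the $g_r$. Dually, the maps $K_{ij}\to B$ are free on $e_r^*$ and the maps $K_{ij}\to A$ are free on $g_r^*$, where
\begin{gather}
e_re_s^*=\delta_{rs}\,a,\qquad g_rg_s^*=\delta_{rs}\,b,\qquad e_rg_s^*=\phi_{rs},\qquad g_re_s^*=\psi_{rs},\label{pair}\\
be=\phi g,\qquad ag=\psi e,\qquad e^*b=g^*\psi,\qquad g^*a=e^*\phi .\label{mf}
\end{gather}
Since $\psi$ is injective, a map out of $K_{ij}$ is determined by its values on $e_1,e_2$.

\begin{proposition}\label{prop:local}
The Ginzburg category of the patch is quasi-isomorphic to $\E$. Under this map, $-\partial_zW_{\rm patch}$ and $\partial_{\bar z}W_{\rm patch}$ become the arrows $u$ of the two rings.
\end{proposition}

It suffices to treat $V$, with all its arrows $z,u,\bar z,\bar u$ frozen, and to show that
\begin{equation}\label{frozen}
\partial_zV=-u,\qquad\partial_uV=z,\qquad\partial_{\bar z}V=u,\qquad\partial_{\bar u}V=-z .
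\end{equation}
Indeed, a mass term in \eqref{patch} only adds a pair of generators $z_k,u_k^*$ with $du_k^*=\partial_{u_k}V-z_k$, or its barred analogue. This does not change the cohomology.

If $m=1$, then $\E=C$ and $\C[z,u]=\C[u,f]$. The F-terms of \eqref{Vm1} and the identities \eqref{frozen} clearly hold. The complex $\E(w,\K_v)$ is the Koszul complex of $(u,f)$ when $w$ and $v$ lie on the same ring, and that of $(u,1)$ otherwise. Lemma \ref{lem:criterion} applies, with weight $1/L$ for $u$ and $n/2L$ for $a$ and $b$. The case $n=1$ is the same with $z$ and $u$ exchanged. From now on $n,m\geq2$.

\subsection{The F-Terms}

Send the ring arrows to $z$ and $u$, the arrows $a_0,a_m$ to $a$, and the arrows $\gamma_{0,m-1},\gamma_{n-1,0}$ to $b$. The other arrows are mapped as follows. The first row lists diagonal matrices on $(e_1,e_2;g_1,g_2)$.
\begin{equation}
\begin{array}{l|ccccc}
 &\alpha&\beta&\gamma&p&q\\ \hline
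\text{between interior nodes}&(u,1;1,u)&(1,z;1,z)&(z,u;uz,1)& & \\
\text{entering the interior}&e_2&e_1&g_2&g_1& \\
\text{leaving the interior}&e_2^*&-e_1^*&g_2^*& &g_1^*
\end{array}
\end{equation}
The diagonal matrices intertwine $\phi$ and $\psi$, so they are morphisms. The identities \eqref{frozen} are entries of $\phi$ and $\psi$ in \eqref{pair}. We now check the F-terms.
\begin{itemize}
\item Those of $a_0,a_m,\gamma_{0,m-1},\gamma_{n-1,0}$ are $g_1g_2^*=g_2g_1^*=e_2e_1^*=e_1e_2^*=0$.
\item Those of $\gamma_{00}$ and $q$ are components of $ag=\psi e$. Those of $\gamma_{n-1,m-1}$ and $p$ are components of $g^*a=e^*\phi$. The other $\gamma$ impose $\alpha\beta=\beta\alpha$, which is read off from the table.
\item The F-term of $\alpha_{ij}$ is $\beta\gamma=\gamma\beta$. The $q$ term corrects the left side if $j=m-1$, and the $p$ term corrects the right side if $j=1$. For $0<i<n-1$, both sides act on $(e_1,e_2)$ as $\diag(z,uz)$. For the corrected sides this follows from \eqref{pair}:
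\[
g_1^*ue_2-e_1^*g_2\,\big|_{j=m-1}=\diag(z,uz),\qquad g_2^*e_1-e_2^*ug_1\,\big|_{j=1}=\diag(z,uz).
\]
For $i=0$ both sides equal $g_2^*z$, using $e_1^*b=g_1^*u-g_2^*z$ at $K_{1,m-1}$. For $i=n-1$ both equal $zg_2$, using $be_1=ug_1+zg_2$ at $K_{n-1,1}$.
\item The F-term of $\beta_{ij}$ is $\gamma\alpha=\alpha\gamma$, corrected for $i=1$ and $i=n-1$. For $0<j<m-1$, both sides act as $\diag(uz,u)$, since
\[
g_2^*e_2+e_1^*zg_1\,\big|_{i=1}=\diag(uz,u),\qquad e_2^*g_2+g_1^*ze_1\,\big|_{i=n-1}=\diag(uz,u).
\]
For $j=0$ both sides equal $g_2^*u$, using $e_2^*b=g_2^*u-g_1^*z$ at $K_{n-1,1}$. For $j=m-1$ both equal $ug_2$, using $be_2=zg_1+ug_2$ at $K_{1,m-1}$.
\end{itemize}

We thus have a functor $J\to\E$. It is homogeneous if $z$ and $u$ have weights $n/L$ and $m/L$, and $V$ then has weight 1. Lemma \ref{lem:criterion} requires positive weights, which we arrange as follows.

Deleting the $B$ nodes leaves a quiver whose superpotential terms tile a disk. So does deleting the $A$ nodes. The 2-complex formed by all the terms of $V$ consists of these two disks, glued along the interior grid, and four triangles with a free edge. It is contractible. Hence any two gradings in which $V$ has weight 1 differ by shifts of the objects, and each of them lifts to $\E$.

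Give weight 1 to the $\gamma$ and to $u_{m-1},z_m,\bar u_0,\bar z_{-1}$, and weight 0 to all other arrows. Define a height by $h(i,j)=i+j$, $h(B_0)=1$ and $h(A_m)=L-1$. Arrows of weight 0 raise $h$, and arrows of weight 1 lower it, except for the four ring arrows just named. Those join $A_m$ to $(0,m-1)$ and $(n-1,0)$, and $(n,1)$ and $(1,m)$ to $B_0$, so they lower $h$ as well. Adding a small positive multiple of the change in $h$ therefore puts all weights in $(0,1)$.

\subsection{Exactness}

Each of the two disks is the rectangular grid quiver of the Grassmannian ${\rm Gr}(n,L)$ \cite{Scott}, which comes from a Postnikov diagram. We use two theorems on the Jacobian algebra $D$ of such a disk, with its boundary frozen.
\begin{itemize}
\item[(D1)] Let $T_v$ be the module of paths from the boundary to $v$. At each boundary node it is free of rank one over $\C[\omega]$. The natural map $D(w,v)\to\Hom(T_w,T_v)$, with homomorphisms over the boundary algebra, is bijective \cite[\S10]{BKM}.
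\item[(D2)] The complexes \eqref{koszul} of $D$ are resolutions of its simple modules \cite[Thm.~3.7]{Pressland}. The statement there is for the completed algebra, and the graded one follows weight by weight.
\end{itemize}

For an object $Y$ of $\E$, write $Y^A=\E(A,Y)$, $Y^B=\E(B,Y)$ and $\bar Y=Y^A/aY^B$. Since $\bar B_k=0$, the assignment $Y\mapsto\bar Y$ is a representation of the disk with boundary $A$. The map $T_Y\to\bar Y$ is onto, because $e_1=\beta^j$ and $e_2=\alpha^i$ are paths in this disk. Since $\det\psi=f$, the module $\bar Y$ becomes $S/(f)$ once $\omega=uz$ is inverted, so it is not torsion at any node. By (D1) we get $T_Y\cong\bar Y$, and hence $D(w,Y)=\Hom_S(\bar w,\bar Y)$.

The module $\bar Y$ has the projective resolution $0\to Y^B\xrightarrow{a}Y^A$. Maps lift to such resolutions, uniquely up to a unique homotopy, and the lifts commute with $b$ because $ab=f$. This gives an exact sequence
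\begin{equation}\label{ses}
0\to\Hom_S(w^A,Y^B)\to\E(w,Y)\to\Hom_S(\bar w,\bar Y)\to0 .
\end{equation}
Let $v$ be an interior node or an $A$ node, and apply \eqref{ses} to $\K_v$. The right term is the complex of the disk, which has the homology required in Lemma \ref{lem:criterion} by (D2). It remains to show that $\K_v^B$ is exact. For a $B$ node, the other disk reduces us in the same way to the exactness of $\K_v^A$.

Suppose $v$ is interior. Apply (D2) for both disks, with $w$ on the boundary. It says that the cokernels of $a:\K_v^B\to\K_v^A$ and $b:\K_v^A\to\K_v^B$ are exact. So $f$ acts invertibly on the homology of $\K_v^B$. This homology has weights bounded below, and $f$ has positive weight, so it vanishes.

For ring nodes, the complexes are read off from \eqref{V}:
\begin{equation}
\begin{array}{l|l|l|l}
v&\text{terms}&\text{first map}&\text{second map}\\ \hline
A_0&B\to K\to A&-g_1&g_2^*\\
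A_m&B\to K\to A&-g_2&g_1^*\\
A_j,\ 0<j<m-1&K\to K\oplus A\to A&(\beta,-g_2^*)&(g_2^*,z)\\
A_{m-1}&K\to B\oplus A\oplus A\to A&(-e_1^*,-g_2^*,g_1^*)&(b,z,u)\\ \hline
B_1&A\to K\to B&-e_1&e_2^*\\
B_j,\ 1<j<m&K\to K\oplus B\to B&(-\beta,e_2^*)&(e_2^*,z)\\
B_m&K\to B\oplus B\oplus A\to B&(e_2^*,e_1^*,-g_1^*)&(z,u,a)\\
B_0&K\to B\oplus B\oplus A\to B&(e_2^*,e_1^*,-g_2^*)&(u,z,a)
\end{array}
\end{equation}
The nodes $A_{-i}$ and $B_{-i}$ follow, up to signs, by exchanging $(j,m,z,\beta,e_2)$ with $(i,n,u,\alpha,e_1)$. Apply $(\cdot)^B$ in the upper half of the table and $(\cdot)^A$ in the lower half, and set $z=u=0$. By \eqref{pair}, the first map is then injective, the second is surjective, and the ranks add up. A bounded complex of graded free modules that is exact modulo $(z,u)$ is exact. This proves Proposition \ref{prop:local}.

\section{Quivers for GTPs: Gluing and Hanany-Witten Transitions}\label{sec:global}

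\subsection{Cutting along a Ring}

Let $\Pi$ be the dg category on $\Z_L$ freely generated by $z,u$ and loops $\rho$ of degree $-1$, with $d\rho=[z,u]$. Its cohomology is $S$. Suppose that a ring of unfrozen nodes cuts a quiver into two parts, with $W=W_1+W_2$. Let $\G_1,\G_2$ be their Ginzburg categories, with the ring frozen. The identity $\sum_X[X,\partial_XW_i]=0$ gives dg functors $\Pi\to\G_i$,
\begin{equation}
z\mapsto z,\qquad u\mapsto u^{(i)}=\pm\partial_zW_i,\qquad \rho\mapsto\rho^{(i)}=\mp\sum_{X\neq z}[X,X^*],
\end{equation}
with the upper signs for $i=1$. We call a dg functor \emph{fully faithful} if it is so on cohomology. We call the ring \emph{tight} in a category if the functor from $\Pi$ is fully faithful.

\begin{lemma}\label{lem:glue}
The ring is tight in $\G$ if and only if it is tight in both $\G_1$ and $\G_2$. In that case the functors $\G_i\to\G$ are fully faithful, and
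\begin{equation}\label{tensor}
\G(w,v)\simeq\G_1(w,-)\otimes^{\mathbf L}_\Pi\G_2(-,v)
\end{equation}
for $w$ in the first part and $v$ in the second. The same holds with the parts exchanged.
\end{lemma}

\begin{proof}
The category $\G$ is obtained by identifying the two copies of the ring and freely adjoining $z^*$ and $\tau$, with
\[
dz^*=u^{(1)}-u^{(2)},\qquad d\tau=[z,z^*]-\rho^{(1)}+\rho^{(2)} .
\]
These generators form a homotopy between the two functors from $\Pi$. So $\G$ is the homotopy pushout of $\G_1\leftarrow\Pi\to\G_2$. See \cite[App.~A]{Christ} for a general gluing result of this kind.

Let $\mathcal P$ be the homotopy pushout of $\G_1\leftarrow\Pi\to\mathcal B$, where $\Pi\to\mathcal B$ is any fully faithful functor. A $\mathcal P$-module is a pair of modules with an identification of their restrictions to $\Pi$. By full faithfulness, $\G_1(w,-)$ and $\G_1(w,-)\otimes_\Pi^{\mathbf L}\mathcal B$ form such a pair. By adjunction, maps from this pair to any module compute the value of that module at $w$. The pair is therefore $\mathcal P(w,-)$. In particular, $\G_1\to\mathcal P$ is fully faithful. Taking $\mathcal B=\G_2$, and then exchanging the parts, proves the ``if'' statement and \eqref{tensor}.

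Conversely, let the ring be tight in $\G$. Take $\mathcal B$ to be the full subcategory of $\G$ on the nodes of the second part. The fully faithful functor $\G_1\to\mathcal P$ factors through $\G$, so $H^*\G_1\to H^*\G$ is injective. On the ring, the composite $S\to H^*\G_1\to H^*\G$ is bijective. Hence its first map is bijective too. The same argument applies to $\G_2$.
\end{proof}

\subsection{The Calabi-Yau Condition and the Geometry}

We now prove parts (b) and (c) of Theorem \ref{thm:main}. Unwind the torus to a cylinder, in the direction transverse to the bands. Morphisms on the torus are direct sums of morphisms on the cylinder, so we may work there.

Every ring of the tiling is tight. Indeed, $z^L$ is the path $\cO$ in the proof of Proposition \ref{prop:bound}. A corner matching on its side vanishes on all $z_k$. A farthest corner contains all $z_k$, so it vanishes on all $u_k$, because $z_ku_k=\omega$. By (T2), each path between two nodes of a ring equals a unique monomial in $z$ and $u$. There is no other cohomology, since the tiling is Calabi-Yau.

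Take a finite segment of the cylinder that begins and ends with a band, and freeze its two boundary rings. By Lemma \ref{lem:glue}, its cohomology lies in degree zero and all its rings are tight. We show that both properties survive the replacement of one band by its patch.

Cut along the two rings of the band. They are tight in the outer parts by Lemma \ref{lem:glue}, and in the patch by Proposition \ref{prop:local}. We may therefore glue in the patch and apply \eqref{tensor}.
\begin{itemize}
\item Morphisms between two nodes on the same side of the patch are unchanged. In particular, all rings stay tight.
\item Morphisms across the patch are tensor products through the bimodule $Sa$ or $Sb$. The corresponding bimodules of the band are $Sx^n$ and $Sy^n$, which are isomorphic to these. So these complexes are unchanged as well.
\item Morphisms between $K_{ij}$ and a ring are free over $S$, in both directions. So morphisms between $K_{ij}$ and an outer node are direct sums of complexes of the first kind.
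\item Morphisms within the patch are those of $\E$.
\end{itemize}
All these complexes have cohomology only in degree zero. Replacing the bands one at a time proves the same for the patched segment. The Ginzburg category of the patched cylinder is the increasing union of those of its segments. This proves (b).

The argument also identifies $J^\circ$ with $J_0^\circ$ as a vector space. Only the product changes. When a path crosses a patch and returns, the excursion beyond the patch is an element of $S$, and the two crossings combine into
\[
ab=ba=u^n-tz^m=u^n(1-t\sigma)
\]
instead of $u^n$. This is the product obtained from the substitution $a=x^n(1-t\sigma)$, $b=y^n$. The substitution sends the basis element $P$ to $\theta_P$. For fixed endpoints on the cylinder it is multiplication by one non-zero Laurent polynomial, so it is injective. This proves (c).

\subsection{Hanany-Witten Transitions}

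To prove (d), we reverse the band as in \cite{HN,BGMS}. Replace it by a band of $m$ zig-zags whose horizontal arrows are $u$, attached by bivalent vertices:
\begin{equation}\label{reverse}
W_{\rm band}\ \longrightarrow\ \tr(\bar z\bar u-zu)-\tr(x'uy'-ux'y').
\end{equation}
Here $x'$ preserves $k$ and $y'$ raises it by one.

A zig-zag that enters at $\bar z_k$ leaves at $z_k$, both before and after the reversal. One that enters at $z_k$ leaves at $\bar z_{k+n}$ before, and at $\bar z_{k-m}$ after. These are the same arrow on the torus, one period apart. The class of such a zig-zag therefore gains one copy of $\eta$ per crossing, which is the HW rule. This map on classes is injective and preserves their cyclic order. Each new trivalent vertex sees a horizontal, an upward and a downward zig-zag, as in Proposition \ref{prop:exist}. So \eqref{reverse} is a consistent tiling for the mutated polygon.

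Now patch the new band, keeping the same ring as $A$. Its patch enters with a minus sign, and with $(n,z)$ and $(m,u)$ exchanged. Transposing the rectangle exchanges $\alpha$ and $\beta$. By \eqref{Vm1}, \eqref{Vn1} and \eqref{V}, these exchanges together with $a\to-a$ send $V$ to $-V$, and they send $\lambda$ to $1/\lambda$. We thus recover the original $V$, with new fields $z_k'$ in place of its $z_k$. For these $k$, the field $u_k$ appears only in $u_k(z_k'-z_k)$, and similarly on the other ring. Integrating out these pairs gives \eqref{patch}. This completes the proof of Theorem \ref{thm:main}.

\subsection{One Mutation Away from a Toric Diagram}

For $m=1$, which is the case in all the examples of \cite{FR}, a rescaling of $a$ gives
\begin{equation}\label{confined}
W=W_{\rm out}+\tr(\bar z\bar u-zu)+\frac1t\,\tr\Big[\bar u\,ba-u\,ab+\frac{u^{n+1}-\bar u^{n+1}}{n+1}\Big].
\end{equation}
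The first two terms are the old superpotential written in terms of mesons. The last one resembles the superpotential of SQCD with $N_f=N_c+1$ \cite{Seiberg}, with $a$ and $b$ in the role of baryons.

The fields $a=x^n$ and $b=y^n$ cannot be omitted. For $n\geq3$, no product of outer fields and mesons of length 2 crosses the band, so such products miss one of the three complex dimensions. Mesons of lengths 2 and $n$ suffice. This answers the question on meson lengths in \cite{FR}.

\begin{corollary}\label{cor:one}
Suppose there is one bunch, with $m=1$, and let $\Gamma_0$ be the tiling with the band reversed. The theory \eqref{confined} is that of $\Gamma_0$ deformed by $t^{-1}(\cO_+-\cO_-)$, where $\cO_\pm$ are the loops on the two sides of the reversed zig-zag. If no other zig-zag of $\Gamma_0$ is parallel to it, the Jacobian algebra is isomorphic to that of the undeformed tiling $\Gamma_0$.
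\end{corollary}

\begin{proof}
The first statement follows by rescaling $a\to-ta$ in \eqref{confined} and comparing with \eqref{reverse}. For the second, we describe the algebra by part (c) of Theorem \ref{thm:main} for $\Gamma_0$, with coupling $\mu=1/t$. Let $\pi,\pi'$ be the corner matchings of the side. By (T3) we may order them so that $d(P)=\pi(P)-\pi'(P)$. Put $r=\min(\pi(P),\pi'(P))$. The monomial $\sigma$ has value $-1$ on $\pi$ and $\pi'$, and is non-negative on the other corners. By (T4), $P\sigma^j$ with $j\geq0$ is a path exactly when $j\leq r$. The map
\[
P\ \longmapsto\ P\,(1-\mu\sigma)^{\pi(P)}=\sum_{j=0}^r\binom rj(-\mu)^j\,\theta_{P\sigma^j}
\]
is multiplicative and unitriangular, so it is an isomorphism.
\end{proof}

The deformation in Corollary \ref{cor:one} is the zig-zag deformation of \cite{CS}. There, the limit of infinite coupling was identified with a new tiling for zig-zags of length 4. By Theorem \ref{thm:main}, for a zig-zag of length $2L$ the limit is the condensed algebra, whatever the width $L$. The deformation need not be relevant. In an orbifold of $\C^3$, its R-charge is $2(n+1)/3$.

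\subsection{Examples}

\subsubsection*{Example 1: The GTPs of \cite{FR}}

For the mutation of $dP_0$ we have $n=2$ and $L=3$. The two rings coincide, so $\bar z=z$ and $W_{\rm out}=0$. The 15 fields $z,u,\bar u,a,b$ are those found in \cite{FR}. In \eqref{confined}, the fields $z$ and $u-\bar u$ are massive. Integrating them out leaves $W=t^{-1}\tr u\,[b,a]$, the superpotential of $dP_0$.

The mutated side is also a single edge for $dP_1$, for both phases of $dP_2$, and for the infinite family of \cite{FR}. By Corollary \ref{cor:one}, each of these GTPs returns the toric theory from which it came.

\subsubsection*{Example 2: The Missing Gauge Groups}

The tiling of $\Delta_2$ in Section \ref{sec:counter} is one band with $(n,m)=(2,3)$ and $B_k=A_k$. Label these nodes $0,\ldots,4$, and label $K_{11},K_{12}$ by $5,6$. Integrating out the four massive pairs in \eqref{patch} gives
\begin{equation}
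\begin{aligned}
W={}&X_{15}X_{56}X_{61}-X_{12}X_{26}X_{61}+X_{26}X_{64}X_{42}-X_{45}X_{51}X_{14}\\
&+X_{51}X_{12}X_{25}-X_{56}X_{62}X_{25}-X_{33}X_{36}X_{63}-X_{00}X_{05}X_{50}\\
&+X_{05}X_{51}X_{15}X_{50}+X_{36}X_{62}X_{26}X_{63}\\
&-X_{05}X_{56}X_{64}X_{45}X_{50}-X_{36}X_{64}X_{45}X_{56}X_{63}.
\end{aligned}
\end{equation}
The net number of arrows from $i$ to $j$ is $\det(v_i,v_j)$, where $v_0=v_3=0$, $v_1=-v_5=(1,0)$, $v_2=-v_6=(0,1)$ and $v_4=(1,1)$. The pairing on the seven nodes thus has rank 2, as it must for the rank one theory of $\Delta_0$.

\subsubsection*{Example 3: An Infinite Class Including $E_7$}

Take the triangle with vertices $(0,0),(L,0),(0,L)$, and divide one side into $k\geq2$ bunches $n_1,\ldots,n_k$. Its tiling is a cyclic sequence of $k$ bands, so the superpotential is a sum of $k$ patches. By \eqref{theta}, the geometry is
\begin{equation}
x_+x_-Z=\prod_{c=1}^k\big(\omega^{n_c}-t_cZ\big),
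\end{equation}
where $x_\pm$ now denote the deformations of $x^L$ and $y^L$. There are $L^2-\sum_cn_c^2+k$ nodes.

For $L=4$ and two bunches of size 2, this is the cone over a singular del Pezzo surface of degree 2, and the web is that of the $E_7$ theory \cite{BBT}. The quiver has eight nodes of rank $N$ and two of rank $2N$. No brane tiling can describe it, since a polygon with one interior point has area at most 9. Del Pezzo quivers are also accessible through exceptional collections \cite{Wijnholt}. The present construction applies equally to the members of the family of higher rank.

\section{Conclusions and Future Directions}\label{sec:conclusions}

We have given a local rule that turns a brane tiling into a quiver with superpotential for a GTP. When one 5-brane remains after the HW transition, the rule is the strip condensation of \cite{FR}, completed by the superpotential \eqref{confined}. In general, condensation removes $(n-1)(m-1)$ nodes too many, and the patch \eqref{V} restores them with doubled rank. The resulting theories are Calabi-Yau, have the deformed geometry of the GTP, and are invariant under the HW transition.

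Our results have two limitations. First, we have not treated white dots on non-parallel sides, where bands cross, nor the case $m=0$. Crossing bands arise for general sequences of mutations, and a patch for a crossing is the natural next step. Second, our statements concern quivers and their F-terms. We have not derived \eqref{confined} from the strong dynamics of the condensing nodes, and we have not shown that the $4d$ theories flow to conformal fixed points.

The grid of new nodes is the mutable part of a seed for ${\rm Gr}(n,L)$, and the HW transition acts as ${\rm Gr}(n,L)\cong{\rm Gr}(m,L)$. We expect other seeds to give Seiberg dual phases. It would also be interesting to compare our quivers with the reduced cluster varieties of \cite{BGMS}, and to recover from them the integrable systems of \cite{KLLS}.

\end{document}
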